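\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\injto}{\hookrightarrow}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
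\newcommand{\cC}{\mathcal{C}}
\newcommand{\uF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}

\title[Monotone superpositions and polymorphism clones]{Monotone superpositions, universal polymorphisms, and the clones of the rationals and other homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40 (03C15, 05D10, 26B40)}
\keywords{homogeneous structure, polymorphism clone, monotone function, superposition, relative rank, cofinality, Bergman property}

\begin{document}

\begin{abstract}
Pech and Pech showed that, under three conditions on the age, the polymorphism clone of a homogeneous structure is generated by its binary part. We show that one of these conditions is redundant and that neither of the other two can be omitted.

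Our main result is that for every $k\ge3$ some monotone function $\bQ^k\to\bQ$ is not a superposition of monotone functions of fewer variables. The same holds over every infinite chain, and over the reals the function may be taken to be entire. This answers a question of Pech and Pech, as well as Hrube\v{s}'s monotone version of Hilbert's thirteenth problem.

Further we show that $\Pol(\bQ,\le)$ has relative rank exactly $\aleph_0$ modulo the automorphism group, and that it has countable cofinality and the Bergman property. The polymorphism clone of the rational Urysohn space has uncountable cofinality and fails the Bergman property.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Sierpi\'nski \cite{Sie45}, every finitary operation on a set is a superposition of binary ones. Arnold and Kolmogorov \cite{Arn57,Kol57} proved the same for continuous functions on a cube, in answer to Hilbert's thirteenth problem. Pech and Pech \cite{PP13} took up this theme for the polymorphisms of a countable homogeneous structure $\bU$ (cf.\ also \cite{PP18}; our references are to the preprint). Their Theorem~5.4 says that $\Pol\bU$ is generated by the self-embeddings together with one unary and one binary polymorphism, provided that the age of $\bU$
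\begin{enumerate}[(a)]
\item is closed under finite products,
\item has the homo-amalgamation property (HAP), and
\item has the amalgamated extension property of Kubi\'s \cite{Kub15}.
\end{enumerate}
The ordered set of rationals satisfies (b) and (c), but not (a). Problem~8.1 of \cite{PP13} asks whether $\Pol(\bQ,\le)$ nevertheless has a generating set of bounded arity, and what its relative ranks are. Problems~8.2 and 8.3 ask about cofinality and the Bergman property for the clones of $(\bQ,\le)$, of the rational Urysohn space, and of the rational Urysohn sphere.

The first question arose also in proof complexity. Hrube\v{s} \cite{Hru13} asked whether every non-decreasing real function of several variables is a composition of non-decreasing functions of two variables (cf.\ \cite{FHL16}). Hrube\v{s} and Pudl\'ak \cite{HP18} gave a partial positive answer: a monotone real circuit of size $s$ with $k$-ary gates that computes a Boolean function of $n$ variables can be replaced by one of size $O(sn^{k-2})$ with binary gates. To our knowledge the question itself has remained open.

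In this paper we determine the role of each of (a), (b), (c), and we solve these problems. In particular we show:
\begin{enumerate}[(1)]
\item conditions (a) and (b) alone give the conclusion of \cite[Thm.5.4]{PP13}, and together they are equivalent to $\bU^2$ being a retract of $\bU$;
\item conditions (a) and (c) do not imply generation in bounded arity;
\item neither do (b) and (c): for every $k\ge 3$ the clone $\Pol(\bQ,\le)$ has a $k$-ary member that is not generated by its members of smaller arity;
\item the relative rank of $\Pol(\bQ,\le)$ is $\aleph_0$, whether it is taken modulo endomorphisms, self-embeddings, or automorphisms.
\end{enumerate}

Section~\ref{sRetracts} contains (1) and (2). The proof of (1) adds one observation to the theory of retracts in \cite{Kub15,PP13}.

In Section~\ref{sMonotone} we prove (3), which is our main result (Theorem~\ref{main}), and we answer Hrube\v{s}'s question in the negative (Corollary~\ref{chains}). The proof is by gate elimination, a standard method of circuit complexity. An innermost operation of a term misses some variable, and on a suitable subgrid it is governed by just one of the others. This last fact is a weak form of a theorem of Fishburn and Graham \cite{FG93}. The new step is to use the missing variable for storing a copy of a hard configuration over every possible subgrid.

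In Section~\ref{sUniversal} we show that, in contrast to this, all $k$-ary polymorphisms of $(\bQ,\le)$ come from one polymorphism of arity $4k$ by unary substitutions (Theorem~\ref{universal}). This gives (4). Universal polymorphisms of a different kind, which need no increase of arity, were constructed in \cite{PP15} for structures such as the generic poset.

Section~\ref{sBergman} deals with cofinality and the Bergman property, a notion that goes back to \cite{Ber06}. The answers to Problems~8.2 and 8.3 of \cite{PP13} are as follows.
\begin{center}
\begin{tabular}{l|cc}
$\bU$ & cofinality of $\Pol\bU$ & Bergman property\\\hline
$(\bQ,\le)$ & $\aleph_0$ & yes\\
rational Urysohn space & uncountable & no\\
rational Urysohn sphere & uncountable & yes
\end{tabular}
\end{center}
The last line is essentially known. It follows from \cite{PP13} and the work of Kubi\'s and Ma\v{s}ulovi\'c \cite{KM17} on the endomorphism monoid of the sphere. The positive results of Sections~\ref{sRetracts} and \ref{sBergman} for product-closed ages may also overlap with \cite{PP18}, whose full text we have not consulted.

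Let us fix the notation. We put $[n]:=\{1,\dots,n\}$, and \emph{monotone} means non-decreasing in each variable. Signatures have at most countably many function and constant symbols. Throughout, $\cC$ is a \Fraisse-class of finitely generated structures, $\bU$ is its \Fraisse-limit, and $\overline\cC$ is the class of countable structures whose age is contained in $\cC$. All members of $\overline\cC$ embed into $\bU$. We call $\cC$ \emph{closed under finite products} if $\Age(\bU^2)\subseteq\cC$. A structure $\bT$ is \emph{injective} if for all $\bA\le\bB$ in $\cC$ every homomorphism $\bA\to\bT$ extends to $\bB$. The class $\cC$ has the HAP if and only if $\bU$ is injective (cf.\ \cite{Dol14}), and the reader may take this as the definition.

The clone $\Pol\bU$ consists of all homomorphisms $\bU^k\to\bU$ with $k\ge1$, and $\Emb\bU$ is the monoid of self-embeddings. For a clone $\uF$ we denote its $k$-ary part by $\uF^{(k)}$. For $M\subseteq\uF$, the \emph{relative rank} $\rank(\uF:M)$ is the least size of a set that together with $M$ generates $\uF$.

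\section{Retracts and generating sets for product-closed ages}\label{sRetracts}

A homomorphism $r:\bU\to\bT$ is \emph{universal} if for every $\bX\in\overline\cC$ and every $h:\bX\to\bT$ there is an embedding $\iota:\bX\injto\bU$ with $h=r\circ\iota$. If $\bT\in\overline\cC$, then taking $h=1_\bT$ shows that $r$ is a retraction. We need the following part of a result by Pech and Pech.

\begin{theorem}[{\cite[Thm.4.2]{PP13}}]\label{PP}
Let $\bT\in\overline\cC$ be injective. Suppose that for all embeddings $f_i:\bA\injto\bB_i$ in $\cC$ and all homomorphisms $h_i:\bB_i\to\bT$ $(i=1,2)$ with $h_1f_1=h_2f_2$, there are $\bC\in\cC$, embeddings $g_i:\bB_i\injto\bC$ and a homomorphism $h:\bC\to\bT$ with $g_1f_1=g_2f_2$ and $hg_i=h_i$. Then there is a universal retraction $\bU\to\bT$.\qed
\end{theorem}

\begin{proposition}\label{retract}
If $\cC$ is closed under finite products, then every injective $\bT\in\overline\cC$ admits a universal retraction $\bU\to\bT$.
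\end{proposition}
\begin{proof}
Let $f_i,h_i$ be as in Theorem~\ref{PP}. Amalgamate $f_1$ and $f_2$ by embeddings $g_i':\bB_i\injto\bC'$ in $\cC$. The maps $g_i:=\langle g_i',h_i\rangle:\bB_i\to\bC'\times\bT$ are embeddings, because their first components are, and $g_1f_1=g_2f_2$. Their images generate a finitely generated structure $\bC$. It belongs to $\cC$, since $\bC'\times\bT$ embeds into $\bU^2$. For $h$ we take the second projection.
\end{proof}

\begin{theorem}\label{generation}
The following are equivalent:
\begin{enumerate}[(1)]
\item $\cC$ is closed under finite products and has the HAP,
\item there are homomorphisms $\epsilon:\bU^2\to\bU$ and $r:\bU\to\bU^2$ with $r\epsilon=1_{\bU^2}$.
\end{enumerate}
Suppose that they hold, and put $\epsilon_1:=1_\bU$ and $\epsilon_{k+1}:=\epsilon\circ(\epsilon_k\times1_\bU)$. Then there is $u\in\End\bU$ such that every $k$-ary polymorphism has the form $u\circ\iota\circ\epsilon_k$ with $\iota\in\Emb\bU$. In particular, $\rank(\Pol\bU:\Emb\bU)\le2$.
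\end{theorem}
\begin{proof}
``(1)$\Rightarrow$(2)'' Since $\bU$ is injective, so is $\bU^2$. Now apply Proposition~\ref{retract}.

``(2)$\Rightarrow$(1)'' As $\epsilon$ is an embedding, $\Age(\bU^2)\subseteq\cC$. Let $\bA\le\bB$ be in $\cC$, let $h:\bA\to\bU$, and choose an embedding $j:\bA\injto\bU$. By homogeneity, the embedding $\epsilon\circ\langle j,h\rangle$ extends to an embedding $e:\bB\injto\bU$. The second component of $re$ extends $h$.

For the rest we argue as in \cite[Prop.5.2]{PP13}. By Proposition~\ref{retract} there is a universal $u:\bU\to\bU$. By induction, $\epsilon_k$ has a left inverse $r_k:\bU\to\bU^k$. If $f$ is a $k$-ary polymorphism, then $fr_k=u\iota$ for some $\iota\in\Emb\bU$, and so $f=u\iota\epsilon_k$.
\end{proof}

The next example shows that the HAP is needed for generation in bounded arity.

\begin{example}\label{noHAP}
Take unary symbols $R_k,P_{k,j}$ and binary symbols $E_{k,j}$ for $k\ge2$ and $j\in[k]$. Let $\cC$ consist of the finite structures with only finitely many non-empty relations in which
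\begin{itemize}
\item each element lies in at most one unary relation, and
\item $E_{k,j}(x,y)$ implies $x\notin R_k\cup P_{k,j}$.
\end{itemize}
This class is closed under finite products. It is a free amalgamation class, so it also has the amalgamated extension property (cf.\ \cite[Sec.4]{PP13}).

Let $f$ be a polymorphism of $\bU$ of arity $m<k$, and let $a_1,\dots,a_m\notin R_k$. There is a $j$ such that no $a_i$ is in $P_{k,j}$. By the extension property of $\bU$, each $a_i$ has an $E_{k,j}$-successor. Then $f(a_1,\dots,a_m)$ has one too, so it is not in $R_k$. Thus all polymorphisms of arity less than $k$ preserve $U\setminus R_k$.

Now choose $a_j\in P_{k,j}$ for $j\in[k]$. The point $\bar a=(a_1,\dots,a_k)$ of $\bU^k$ lies in no unary relation, and it has no $E_{k,j}$-successor for any $j$. Adding $\bar a$ to $R_k$ therefore turns $\bU^k$ into another member of $\overline\cC$. An embedding of this structure into $\bU$ is a $k$-ary polymorphism that does not preserve $U\setminus R_k$. Hence $\Pol\bU$ has no generating set of bounded arity.
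\end{example}

\section{Superpositions of monotone functions}\label{sMonotone}

We treat the strict and the non-strict order of $\bQ$ together. In this section $\lhd$ is one of $\le$ and $<$, and polymorphisms are those of $(\bQ,\lhd)$. We fix $k\ge3$.

\begin{definition}
A \emph{pattern} is a finite set $X$ with linear orders $<_0,<_1,\dots,<_k$ such that $a<_0b$ holds whenever $a<_ib$ for all $i\in[k]$. A \emph{realization} of $X$ is a map $\xi=(\xi_1,\dots,\xi_k):X\to\bQ^k$ such that each $\xi_i$ is strictly increasing with respect to $<_i$. A function $f:\bQ^k\to\bQ$ \emph{exhibits} $X$ if $f\circ\xi$ is strictly increasing with respect to $<_0$ for some realization $\xi$.
\end{definition}

The \emph{sum} $X+Y$ of two patterns is their disjoint union, with $X$ below $Y$ in all $k+1$ orders. It is again a pattern. A function that exhibits a pattern exhibits all of its subpatterns.

Recall the product Ramsey theorem \cite[Sec.5.1]{GRS90}. Given $m$, $n$ and a finite set of colors, there is an $N$ with the following property. For every coloring of the $m$-tuples $(B_1,\dots,B_m)$ of two-element subsets of $[N]$, there are $n$-element sets $A_1,\dots,A_m\subseteq[N]$ such that all tuples with $B_l\subseteq A_l$ $(l\in[m])$ have the same color.

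\begin{lemma}[cf.\ \cite{FG93}]\label{grid}
Let $n\ge m\ge2$. There is an $N$ such that for every $h:[N]^m\to\bQ$ there are $i\in[m]$ and $n$-element sets $A_1,\dots,A_m\subseteq[N]$ with the following property: if $p,q\in A_1\times\dots\times A_m$ satisfy
\begin{equation}\label{step}
p_i<q_i\quad\text{and}\quad p_l>q_l\ \text{ for all } l\ne i,
\end{equation}
then $h(p)\le h(q)$.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_m$ be two-element sets. For each $i$ there is exactly one pair $p,q\in B_1\times\dots\times B_m$ that satisfies \eqref{step}. Color $(B_1,\dots,B_m)$ by the set of all $i$ for which this pair has $h(p)\le h(q)$. Let $A_1,\dots,A_m$ be given by the product Ramsey theorem. It suffices to show that the common color is not the empty set.

Suppose that it is. We use a Condorcet cycle. Choose $a_l(0)<\dots<a_l(m-1)$ in $A_l$, and define points $p^0,\dots,p^m$ by
\[ p^t_l:=a_l\big((l-1-t)\bmod m\big).\]
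From $p^{t-1}$ to $p^t$ the $t$-th coordinate increases and all others decrease. Hence $h(p^0)>h(p^1)>\dots>h(p^m)$. But $p^m=p^0$, a contradiction.
\end{proof}

The following lemma is the key step. It makes a polymorphism that misses a variable look unary on a prescribed pattern.

\begin{lemma}\label{elimination}
For every pattern $X$ and every $j\in[k]$ there is a pattern $X^{j}$ that contains a copy of $X$ and has the following property. Let $\xi$ be a realization of $X^j$, and let $h$ be a $k$-ary polymorphism that does not depend on its $j$-th variable. Then there are a subpattern $X'\cong X$ of $X^j$, an index $i\in[k]$, and $\varphi\in\End(\bQ,\lhd)$ such that
\[ h(\xi(y))=\varphi(\xi_i(y))\qquad\text{for all } y\in X'.\]
\end{lemma}
\begin{proof}
By symmetry we may assume that $j=k$. Put $m:=k-1$ and $n:=\max\{2|X|,m\}$, and take $N$ from Lemma~\ref{grid}. Let $\cA$ be the set of all $m$-tuples $A=(A_1,\dots,A_m)$ of $n$-element subsets of $[N]$, with any linear order. We list the elements of $A_l$ as $A_l(1)<\dots<A_l(n)$. For $a\in X$ let $r_l(a)\in[\,|X|\,]$ be the position of $a$ in $<_l$.

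The carrier of $X^k$ is $\cA\times X$. For $l\in[m]$ put
\[ \kappa_l(A,a):=A_l\big(2r_l(a)-1\big)\in[N-1].\]
We define the orders as follows.
\begin{itemize}
\item For $l\in\{0,k\}$, compare first the components in $\cA$, and then the components in $X$ by $<_l$.
\item For $l\in[m]$, compare first the values of $\kappa_l$, and then the components in $\cA$.
\end{itemize}
These orders are linear, and each layer $\{A\}\times X$ is a copy of $X$. Suppose that $(A,a)<_l(B,b)$ for all $l\in[k]$. The case $l=k$ gives $A\le B$. If $A<B$, then $(A,a)<_0(B,b)$ by definition. If $A=B$, then the same holds because $X$ is a pattern. So $X^k$ is a pattern.

Now let $\xi$ and $h$ be given. We regard $h$ as an $m$-ary polymorphism. For $l\in[m]$, the inequality $\kappa_l(y)<\kappa_l(z)$ implies $\xi_l(y)<\xi_l(z)$. Hence there are rationals $c_l(1)<\dots<c_l(N)$ such that
\[ c_l(\kappa_l(y))<\xi_l(y)<c_l(\kappa_l(y)+1)\qquad\text{for all } y\in X^k.\]
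Write $c(p):=(c_1(p_1),\dots,c_m(p_m))$. Lemma~\ref{grid}, applied to $h\circ c$, yields $i\in[m]$ and $A\in\cA$. We put $X':=\{A\}\times X$.

Let $y=(A,a)$ and $z=(A,b)$, where $a<_ib$. Define $p,q\in A_1\times\dots\times A_m$ by
\begin{align*}
p_i&:=A_i(2r_i(a)), & q_i&:=A_i(2r_i(b)-1),\\
p_l&:=A_l(n), & q_l&:=A_l(1)\qquad(l\neq i).
\end{align*}
Then \eqref{step} holds. Moreover, for every $l\in[m]$ we have $\kappa_l(y)+1\le p_l$ and $q_l\le\kappa_l(z)$. It follows that $\xi_l(y)<c_l(p_l)$ and $c_l(q_l)<\xi_l(z)$. Therefore
\[ h(\xi(y))\lhd h(c(p))\le h(c(q))\lhd h(\xi(z)).\]
So the finite partial map $\xi_i(y)\mapsto h(\xi(y))$, $y\in X'$, preserves $\lhd$. It extends piecewise linearly to an endomorphism $\varphi$.
\end{proof}

By a \emph{term} we mean a term in the variables $x_1,\dots,x_k$ whose operation symbols are polymorphisms of arity less than $k$. Its \emph{size} is the number of occurrences of non-unary symbols.

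\begin{proposition}\label{hard}
For every $s\ge0$ there is a pattern $X_s$ that is not exhibited by any term of size at most $s$.
\end{proposition}
\begin{proof}
For $i\in[k]$ consider the pattern $\{a,b\}$ with $a<_ib$ and $b<_la$ for all $l\in\{0,\dots,k\}\setminus\{i\}$. No function $\varphi(x_i)$ with monotone $\varphi$ exhibits it. Every term of size $0$ defines such a function for some $i$. So we may take for $X_0$ the sum of these $k$ patterns.

Given $X_s$, put $X_{s+1}:=X_s^1+\dots+X_s^k$. This pattern contains $X_s$, so no term of size at most $s$ exhibits it. Suppose that a term $t$ of size $s+1$ exhibits it through a realization $\xi$. Choose an innermost occurrence of a non-unary symbol. The subterm at this occurrence has the form
\[ h=g\big(\varphi_1(x_{i_1}),\dots,\varphi_d(x_{i_d})\big),\qquad d<k,\]
where the $\varphi_l$ are (possibly empty) compositions of unary symbols. Some variable $x_j$ does not occur in $h$. Apply Lemma~\ref{elimination} to $h$ and the restriction of $\xi$ to $X_s^j$, and let $X'$, $i$, $\varphi$ be the result. Replacing this occurrence of $h$ in $t$ by $\varphi(x_i)$ gives a term of size $s$ that agrees with $t$ on $\xi(X')$. This term exhibits $X'\cong X_s$, a contradiction.
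\end{proof}

It remains to put all these patterns into one function.

\begin{theorem}\label{main}
For every $k\ge3$ there is a $k$-ary function that belongs to both $\Pol(\bQ,\le)$ and $\Pol(\bQ,<)$, and that in neither clone is generated by the members of arity less than $k$. In particular, neither clone has a generating set of bounded arity.
\end{theorem}
\begin{proof}
The patterns $X_s$ do not depend on the choice of $\lhd$. Form the infinite sum $X_0+X_1+\cdots$. Each of its orders has type $\omega$. List its elements as $a_1<_0a_2<_0\cdots$, and let $d^n_l\ge1$ be the position of $a_n$ in $<_l$. Then $a_n\mapsto d^n:=(d^n_1,\dots,d^n_k)$ realizes each $X_s$. Distinct points $d^n$ differ in every coordinate, so the defining property of patterns gives
\begin{equation}\label{dn}
d^m\le d^n \text{ (coordinatewise)}\quad\Longrightarrow\quad m\le n.
\end{equation}
Only finitely many $d^n$ lie below a given $\bar x\in\bQ^k$. Thus
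\[ F(\bar x):=\max\big(\{0\}\cup\{n\mid d^n\le\bar x\}\big)\]
is a monotone function, and $F(d^n)=n$ by \eqref{dn}. The map $\theta(t):=t/(2+2|t|)$ is strictly increasing and has values in $(-\frac12,\frac12)$. Hence
\[ f(\bar x):=F(\bar x)+\theta(x_1+\dots+x_k)\]
preserves $\le$ and $<$, and $f(d^1)<f(d^2)<\cdots$. So $f$ exhibits every $X_s$, and by Proposition~\ref{hard} no term defines it.
\end{proof}

\begin{corollary}\label{chains}
Let $k\ge3$.
\begin{enumerate}[(1)]
\item On every infinite chain $L$ there is a monotone $k$-ary operation that is not a superposition of monotone operations of smaller arity.
\item For $L=\bR$ this operation may be chosen as the restriction of an entire function, with all first partial derivatives positive on $\bR^k$.
\end{enumerate}
No continuity is required of the operations of smaller arity.
\end{corollary}
\begin{proof}
Realizations and terms make sense over $(L,\le)$, and Proposition~\ref{hard} remains true there. Indeed, suppose that a term of size $s$ exhibits $X_s$ through $\xi$. The variables and subterms take only finitely many values on $\xi(X_s)$. Embed the set of these values into $\bQ$. Each symbol then induces a finite partial monotone function on $\bQ$. We extend it by sending $\bar x$ to the largest value taken at a point below $\bar x$, or to the least value if there is no such point. This produces a term of size $s$ over $(\bQ,\le)$ that exhibits $X_s$, which is impossible. So it suffices to find functions that exhibit all $X_s$. We use $F$ and $d^n$ from the previous proof.

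\textbf{About (1):} After reversing the order if necessary, $L$ contains a sequence $c_0<c_1<\cdots$. If it has an upper bound, fix one and call it $c_\infty$. Let $\rho(x):=\sup(\{0\}\cup\{n\mid c_n\le x\})\in\bN\cup\{\infty\}$, and let $F$ take the value $\infty$ whenever some argument is $\infty$. Then $\bar x\mapsto c_{F(\rho(x_1),\dots,\rho(x_k))}$ is monotone and exhibits every $X_s$.

\textbf{About (2):} The entire function $\Phi(z):=(1+\operatorname{erf}z)/2$ increases from $0$ to $1$ on $\bR$, with positive derivative. It tends to $0$ as $z\to\infty$ in the sector $2|\operatorname{Im}z|\le-\operatorname{Re}z$. Put
\[ g_n(\bar z):=2^n\prod_{l=1}^k\Phi\big(\lambda_n(z_l-d_l^n+\tfrac12)\big).\]
We choose $\lambda_n>0$ so large that
\begin{itemize}
\item $|g_n|<2^{-n}$ on the polydisc given by $|z_l|\le(d^n_l-1)/3$, $l\in[k]$, and
\item on $\bZ^k$ the function $g_n$ differs by less than $2^{-n}$ from $2^n$ times the characteristic function of $\{\bar x\mid d^n\le\bar x\}$.
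\end{itemize}
The radii of the polydiscs tend to infinity. So $g:=\sum_{n\ge1}g_n$ is entire, and its first partial derivatives are positive on $\bR^k$. By \eqref{dn} we have $2^n-1<g(d^n)<2^{n+1}-1$. Hence $g$ exhibits every $X_s$.
\end{proof}

\section{Universal polymorphisms of the rationals}\label{sUniversal}

Theorem~\ref{main} shows that $\Pol(\bQ,\le)$ has infinite rank modulo $\End(\bQ,\le)$. Our next goal is to show that countably many functions suffice, even modulo the automorphisms. The idea is to interleave the binary digits of an argument with a description of the function to be computed. We supply the resulting word twice, in two different orders, so that conflicting descriptions become incomparable.

Fix $k\ge1$. Let $D_n:=\{i/2^n\mid 0\le i\le2^n\}$, let $D:=\bigcup_nD_n$, and let $D^\circ:=D\setminus\{0,1\}$. Since $D^\circ\cong\bQ$, we may work with $D^\circ$.

For every finite sequence $s\in\bZ^n$ we define a monotone map $T_s:D_n^k\to D$. For the empty sequence we take the maximum function on $D_0^k$. Given $T_s$, let $(T_{sz})_{z\in\bZ}$ list all monotone extensions of $T_s$ to $D_{n+1}^k$, possibly with repetitions. There is at least one such extension, and there are at most countably many. For an infinite integer sequence $\zeta=(\zeta_1,\zeta_2,\dots)$ let $T_\zeta:D^k\to D$ be the union of the $T_s$ over the initial segments $s$ of $\zeta$.

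Every monotone $f:(D^\circ)^k\to D^\circ$ is the restriction of some $T_\zeta$. To see this, extend $f$ by the value $1$ on tuples that contain $1$, and by the value $0$ on the remaining tuples that contain $0$. The extension is monotone and agrees with the maximum on $D_0^k$.

Let $W$ be the set of all words
\[ w=z_1b_1\dots z_{n-1}b_{n-1}z_n{*}\qquad(n\ge1,\ z_j\in\bZ,\ b_j\in\{0,1\}).\]
We call $(z_1,\dots,z_n)$ the \emph{data} of $w$. No word of $W$ is a proper prefix of another. We order $W$ lexicographically in two ways. In even positions both orders use $0<{*}<1$. In odd positions $\le_1$ uses the usual order of $\bZ$, and $\le_2$ uses its reverse.

Neither order has endpoints, and both are dense: if $v{*}<_\nu w'$, then $v1z{*}$ lies strictly between these words for a suitable $z\in\bZ$. So both orders are isomorphic to $D^\circ$.

For $x\in D^\circ$ with binary expansion $0.b_1\dots b_{n-1}1$ put
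\[ c_\zeta(x):=\zeta_1b_1\dots\zeta_{n-1}b_{n-1}\zeta_n{*}.\]
The map $c_\zeta$ is an embedding for both orders, and every word of $W$ has the form $c_\eta(x)$. For $\nu\in\{1,2\}$ define a monotone map from $(W,\le_\nu)$ to $[0,1]$ by
\[ \rho^\nu_\zeta(w):=\sup\{y\in D^\circ\mid c_\zeta(y)\le_\nu w\},\qquad\text{where }\sup\emptyset:=0.\]

\begin{lemma}\label{decode}
Let $w=c_\eta(x)$, and let $m$ be the length of the longest common initial segment of $\zeta$ and the data of $w$. Then $\rho_\zeta^1(w)$ and $\rho^2_\zeta(w)$ lie in $D_m$, and their minimum is at most $x$. If $\zeta=\eta$, then both are equal to $x$.
\end{lemma}
\begin{proof}
Let $x=0.b_1\dots b_{n-1}1$. If $m=n$, then $w=c_\zeta(x)$, and both values equal $x\in D_m$.

Suppose that $m<n$. Put $p:=0.b_1\dots b_m$ and $q:=p+2^{-m}$, so that $p<x<q$. If $y\le p$ or $y\ge q$, then $c_\zeta(y)$ and $w$ first differ in an even position, and in both orders they compare as $y$ and $x$ do. If $p<y<q$, then they first differ in position $2m+1$, where their letters are $\zeta_{m+1}$ and $\eta_{m+1}$. So all these $c_\zeta(y)$ lie below $w$ in one order and above $w$ in the other. It follows that $\{\rho_\zeta^1(w),\rho_\zeta^2(w)\}=\{p,q\}$.
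\end{proof}

Below, a unary map is applied to a tuple coordinatewise.

\begin{proposition}\label{G}
There is a monotone map $G:(W,\le_1)^k\times(W,\le_2)^k\to D$ such that $G(c_\eta(\bar x),c_\eta(\bar x))=T_\eta(\bar x)$ for all $\eta$ and all $\bar x\in(D^\circ)^k$.
\end{proposition}
\begin{proof}
For $\bar a,\bar b\in W^k$ put
\[ G(\bar a,\bar b):=\max_\zeta T_\zeta(\bar y^\zeta),\qquad\text{where } y_i^\zeta:=\min\{\rho^1_\zeta(a_i),\rho^2_\zeta(b_i)\}.\]
We first check that the maximum exists. Given $\zeta$, let $s$ be its longest initial segment that is also an initial segment of the data of one of the $2k$ words $a_i,b_i$. By Lemma~\ref{decode}, $\bar y^\zeta$ is in the domain of $T_s$, and so $T_\zeta(\bar y^\zeta)=T_s(\bar y^\zeta)$. There are only finitely many possibilities for $s$, and each $T_s$ takes finitely many values. Thus $G$ is well-defined. It is monotone, being a maximum of monotone maps.

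Now let $\bar a=\bar b=c_\eta(\bar x)$. For every $\zeta$ the sequence $s$ above is an initial segment of $\eta$, and $\bar y^\zeta\le\bar x$ by Lemma~\ref{decode}. Hence
\[ T_\zeta(\bar y^\zeta)=T_\eta(\bar y^\zeta)\le T_\eta(\bar x),\]
with equality for $\zeta=\eta$.
\end{proof}

\begin{theorem}\label{universal}
There are $e_1,\dots,e_4\in\End(\bQ,\le)$ and, for each $k\ge1$, a $4k$-ary $v_k\in\Pol(\bQ,\le)$ with the following property. For every $k$-ary $f\in\Pol(\bQ,\le)$ there are $\gamma_1,\dots,\gamma_4\in\Aut(\bQ,\le)$ such that
\[ f(\bar x)=v_k\big(\gamma_1e_1(\bar x),\gamma_2e_2(\bar x),\gamma_3e_3(\bar x),\gamma_4e_4(\bar x)\big)\qquad\text{for all }\bar x\in\bQ^k.\]
\end{theorem}
\begin{proof}
We work with $D^\circ$ in place of $\bQ$. For $\nu=1,2$ fix an isomorphism $\lambda_\nu:D^\circ\to(W,\le_\nu)$, and put $e_\nu:=\lambda_\nu^{-1}c_{\bar0}$, where $\bar0$ is the zero sequence. Put $e_3(x):=\min\{x,\frac12\}$ and $e_4(x):=\max\{x,\frac12\}$. Define
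\[ v_k(\bar a,\bar b,\bar s,\bar t):=\max\Big\{\min_i s_i,\ \min\big\{G(\lambda_1(\bar a),\lambda_2(\bar b)),\ \max_i t_i\big\}\Big\}.\]
This function is monotone, and it never takes the values $0$ and $1$.

Let $f$ be the restriction of $T_\eta$. The map $\tau:W\to W$ that adds $\eta_j$ to the $j$-th data letter, for every $j$, is an automorphism of both orders, and $\tau c_{\bar0}=c_\eta$. Put $\gamma_\nu:=\lambda_\nu^{-1}\tau\lambda_\nu$ for $\nu=1,2$. By Proposition~\ref{G},
\[ G\big(\lambda_1\gamma_1e_1(\bar x),\lambda_2\gamma_2e_2(\bar x)\big)=f(\bar x).\]

Let $\delta(x):=f(x,\dots,x)$. Choose strictly increasing sequences $(p_n)_{n\ge0}$ and $(q_n)_{n\ge0}$, cofinal in $D^\circ$, with $p_0=\frac12$ and $q_n\ge\delta(p_{n+1})$. Let $\gamma_4$ be an automorphism that maps each $p_n$ to $q_n$. Then $\gamma_4(x)\ge\delta(x)$ for $x\ge\frac12$, and therefore
\[ \max_i\gamma_4e_4(x_i)\ge\delta\big(\max_ie_4(x_i)\big)\ge f(\bar x).\]
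Dually, there is an automorphism $\gamma_3$ with $\min_i\gamma_3e_3(x_i)\le f(\bar x)$ for all $\bar x$. The claimed identity follows.
\end{proof}

\begin{corollary}
The relative rank of $\Pol(\bQ,\le)$ modulo each of $\Aut(\bQ,\le)$, $\Emb(\bQ,\le)$ and $\End(\bQ,\le)$ is $\aleph_0$.
\end{corollary}
\begin{proof}
The automorphisms, the $e_\nu$ and the $v_k$ generate the clone. Finitely many functions together with unary ones have bounded arity, so by Theorem~\ref{main} they do not generate it.
\end{proof}

\section{Cofinality and the Bergman property}\label{sBergman}

A clone $\uF$ has \emph{uncountable cofinality} if it is not the union of an increasing sequence of proper subclones. Following \cite{PP13}, it has the \emph{Bergman property} if for every generating set $H$ and every $k$ there is an $n$ such that each member of $\uF^{(k)}$ is defined by a term over $H$ of depth at most $n$.

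It is convenient to treat both notions together. A \emph{length function} is a map $\ell:\uF\to\bN$ with
\[ \ell(f\circ\langle g_1,\dots,g_n\rangle)\le\ell(f)+\max_i\ell(g_i).\]
We call $S\subseteq\uF$ \emph{bounded} if every length function is bounded on $S$. Finite sets are bounded. If the operation symbols of a fixed term range over bounded sets, then the resulting functions form a bounded set. The criterion in part (3) of the next lemma is the strong distortion argument of \cite[Lem.2.4]{MMR09}.

\begin{lemma}\label{bounded}
Let $\uF$ be a clone.
\begin{enumerate}[(1)]
\item If every $\uF^{(k)}$ is bounded, then $\uF$ has the Bergman property.
\item If $\uF$ is generated by a bounded set, then it has uncountable cofinality.
\item Let $S\subseteq\uF^{(1)}$, and let $(w_n)$ be a sequence of positive integers. Suppose that for every sequence $(f_n)$ in $S$ there is a finite $E\subseteq\uF^{(1)}$ such that each $f_n$ is a product of at most $w_n$ elements of $E$. Then $S$ is bounded.
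\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that the least depth of a defining term over $H$ is a length function. For (2), let $\uF$ be the union of subclones $\uF_0\subseteq\uF_1\subseteq\cdots$. Then $f\mapsto\min\{n\mid f\in\uF_n\}$ is a length function, so some $\uF_n$ contains the generating set. For (3), suppose that $\ell$ is unbounded on $S$, and choose $f_n\in S$ with $\ell(f_n)>nw_n$. This contradicts $\ell(f_n)\le w_n\max\ell(E)$ for large $n$.
\end{proof}

\begin{theorem}
The clone $\Pol(\bQ,\le)$ has cofinality $\aleph_0$, and it has the Bergman property.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, the subclones generated by the $k$-ary parts form an increasing sequence of proper subclones whose union is the whole clone.

Hyde, Jonu\v{s}as, Mitchell and P\'eresse \cite{HJMP16}, strengthening a result of Droste and Holland \cite{DH05}, proved the following. There is a sequence of semigroup words in two letters such that every sequence in $\Aut(\bQ,\le)$ is obtained from it by substituting two automorphisms for the letters. So $\Aut(\bQ,\le)$ is bounded, by Lemma~\ref{bounded}(3). By Theorem~\ref{universal}, each $k$-ary part is bounded as well, and Lemma~\ref{bounded}(1) applies.
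\end{proof}

Let us return to product-closed ages. Theorems~6.3 and 7.8 of \cite{PP13} assume, besides (a) and (b), strict amalgamation, the existence of a countable coproduct, and that $\End\bU$ is not finitely generated. For $\aleph_0$-categorical structures none of these needs to be assumed. The shift arguments below adapt an idea of Mitchell and P\'eresse (cf.\ \cite{Dol14}), with products in place of coproducts.

\begin{theorem}\label{omega}
Let $\cC$ have the HAP, and suppose that $\Age(\bU^\omega)\subseteq\cC$. The latter holds in particular if $\bU$ is $\aleph_0$-categorical and $\cC$ is closed under finite products. Then $\Pol\bU$ has uncountable cofinality and the Bergman property.
\end{theorem}
\begin{proof}
First let $\bU$ be $\aleph_0$-categorical. The coordinates of a finite tuple from $\bU^\omega$ are tuples from $\bU$, and they fall into finitely many orbits of $\Aut\bU$. Keep one coordinate from each of these orbits. This does not change the set of atomic formulas satisfied by the tuple. Hence the substructure that it generates embeds into a finite power of $\bU$, which proves the second sentence.

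Now assume that $\Age(\bU^\omega)\subseteq\cC$. Then $\cC$ is closed under finite products. Given endomorphisms $f_0,f_1,\dots$, define $F:\bU\to\bU^\omega$ by $F(x):=(f_n(x))_n$. Let $\tau$ be the left shift on $\bU^\omega$, and let $\pi$ be the projection onto coordinate $0$.

The structure $\bU^\omega$ is injective. A countable substructure poses only countably many extension problems $\bA\le\bB$, $h:\bA\to\bU^\omega$. By closing off in $\omega$ steps we therefore find a countable injective $\bX\le\bU^\omega$ that contains $F(U)$ and is closed under $\tau$. By Proposition~\ref{retract} there are $j:\bX\to\bU$ and $r:\bU\to\bX$ with $rj=1_\bX$. Then
\[ f_n=(\pi r)(j\tau r)^n(jF).\]
By Lemma~\ref{bounded}(3), $\End\bU$ is bounded. By Theorem~\ref{generation}, every $k$-ary part of $\Pol\bU$ is bounded, and the binary part generates. Now use Lemma~\ref{bounded}(1) and (2).
\end{proof}

The rational Urysohn space $\mathbb U_\bQ$ is the \Fraisse-limit of the finite metric spaces with rational distances. The rational Urysohn sphere is the limit of those with diameter at most $1$. Homomorphisms are the non-expansive maps, and products carry the maximum metric. Both ages are closed under finite products and have the HAP \cite[Ex.5.5]{PP13}. Theorem~\ref{omega} does not apply, since a supremum of rational distances need not be rational.

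\begin{theorem}
The polymorphism clones of the rational Urysohn space and of the rational Urysohn sphere have uncountable cofinality. The second one has the Bergman property, and the first one does not.
\end{theorem}
\begin{proof}
Let $\bU$ be either space. Fix $o\in U$, and put $S:=\{f\in\End\bU\mid f(o)=o\}$.

\textbf{Claim 1:} $S$ is bounded. Let $\bX$ be the space of all sequences in $\bU$ that are eventually equal to $o$, with the maximum metric. It is the union of a chain of finite powers of $\bU$, so it is injective and belongs to $\overline\cC$. By Proposition~\ref{retract} there are $j:\bX\to\bU$ and $r:\bU\to\bX$ with $rj=1_\bX$. Let $\tau$ and $\pi$ be as in the previous proof. Given $f_0,f_1,\ldots\in S$, define non-expansive maps by
\[ \iota(x):=(x,o,o,\dots),\quad \sigma((x_n)_n):=(o,x_0,x_1,\dots),\quad \Psi((x_n)_n):=(f_n(x_n))_n.\]
Then $f_n=(\pi r)(j\tau r)^n(j\Psi r)(j\sigma r)^n(j\iota)$, and Lemma~\ref{bounded}(3) applies.

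Fix $\gamma\in\Aut\bU$ with $d(o,\gamma(o))=1$.

\textbf{Claim 2:} If $a$ can be reached from $o$ in $n$ steps of length exactly $1$, then $a=g(o)$ for an automorphism $g$ that is a product of $2n$ elements of $S\cup\{\gamma\}$. We use induction on $n$. Suppose that $g$ is an automorphism with $d(g(o),a)=1$. By homogeneity some automorphism $s\in S$ maps $\gamma(o)$ to $g^{-1}(a)$. Then $gs\gamma(o)=a$, as required.

By the extension property, two steps suffice whenever $d(o,a)\le2$. If $d(o,a)>2$, then one step from $a$ lowers the distance to $o$ by $1$. So every point can be reached, and in the sphere it can be reached in two steps.

Every $f\in\End\bU$ factors as $g\circ(g^{-1}f)$, where $g$ is given by Claim~2 for $a=f(o)$, and $g^{-1}f\in S$. Hence $S\cup\{\gamma\}$ generates $\End\bU$. With $\epsilon$ from Theorem~\ref{generation}, the bounded set $H:=S\cup\{\gamma,\epsilon\}$ generates $\Pol\bU$. So the cofinality is uncountable. For the sphere, every endomorphism is a product of five elements of $S\cup\{\gamma\}$. Thus $\End\bU$ is bounded, and the Bergman property follows as in Theorem~\ref{omega}.

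Finally let $\bU=\mathbb U_\bQ$, and put $\|f\|:=d(o,f(o,\dots,o))$. Since polymorphisms are non-expansive, we have $\|f\circ\langle g_1,\dots,g_n\rangle\|\le\|f\|+\max_i\|g_i\|$. Moreover $\|f\|\le K:=\max\{1,\|\epsilon\|\}$ for $f\in H$. So a term of depth $n$ over $H$ defines a function $f$ with $\|f\|\le nK$. But $\|\cdot\|$ is unbounded on the unary constant maps, and the Bergman property fails.
\end{proof}

\begin{remark}
The same proof shows that the monoid $\End\mathbb U_\bQ$ has uncountable cofinality and does not have the Bergman property. This case was left open in \cite{Dol14} (cf.\ \cite[Sec.8]{PP13}).
\end{remark}

\section{Some open problems}

The patterns $X_s$ grow very fast, so Proposition~\ref{hard} says little about the rate at which superpositions over finite chains must grow.
\begin{problem}
How many binary monotone real gates are needed, in the worst case, to compute a monotone function $[N]^3\to\bR$?
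\end{problem}

The function in Corollary~\ref{chains}(2) uses an unbounded domain, and we have no control over the ratios of its partial derivatives.
\begin{problem}
Is every continuously differentiable function on $[0,1]^3$ with positive partial derivatives a superposition of monotone functions of two variables?
\end{problem}

Example~\ref{noHAP} has an infinite signature.
\begin{problem}
Let $\bU$ be homogeneous over a finite relational signature, with an age that is closed under finite products. Does $\Pol\bU$ have a generating set of bounded arity?
\end{problem}

\end{document}
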